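\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\ind}[1]{\mathds{1}\{#1\}}
\newcommand{\rmd}{\,\mathrm{d}}

\title[Sharp variance and cost of unbiased estimation]{Sharp variance and cost for turnkey unbiased estimation of smooth functions of expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study unbiased estimation of $f(m)$ from a random number $R$ of Monte Carlo samples whose mean $m$ and finite variance are both unknown. We derive an explicit lower bound on the variance, in terms of the derivatives of $f$ and the factorial moments of $R$. For geometric and stretched exponential tails, we show that a tuning-free estimator with locally bounded variance exists if and only if this bound is locally bounded. In that case, using $\max(n,R)$ samples, the corresponding bound is attained up to an additive error $\OO(\pr(R\ge n))$. For arbitrary $R$ with finite mean, we give an exact criterion for the existence of an estimator with locally integrable variance. The functions $\log x$ and $1/x$ have tuning-free estimators exactly when $\pr(R\ge r)^{1/r}\to1$, and no adaptive stopping rule gives their cost a geometric tail when the inputs are heavy-tailed.
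\end{abstract}

\section{Introduction}

\subsection{General setting}

Let $I\subseteq\R$ be an open interval, let $f:I\to\R$, and let $\cP$ be the set of distributions with finite variance and mean in $I$. The inputs $X_1,X_2,\ldots$ are independent with unknown distribution $P\in\cP$, mean $m$ and variance $\sigma^2$. The target is $f(m)$.

Chopin, Crucinio and Singh (2025) truncate the Taylor series of $f$ around a point $x_0$ at a random index $R$, and estimate each monomial by averaging over circular shifts of $X_1,\ldots,X_R$. Their main result concerns $R\sim\mathrm{Geometric}(p)$, that is, $\pr(R\ge r)=(1-p)^r$. Under conditions on the Taylor coefficients, and provided that
\begin{equation}\label{eq:ccs}
\beta^2:=\frac{\sigma^2}{x_0^2}+\Big(\frac m{x_0}-1\Big)^2<1-p,
\end{equation}
their cycling estimator is unbiased with variance $\OO(\log(\E R)/\E R)$. Condition \eqref{eq:ccs} involves $m$ and $\sigma$, and they point out that no pilot run can guarantee it.

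We ask for estimators that need no such condition. An \emph{$R$-estimator} $\hat f$ is a measurable function of $R$, of $X_1,\ldots,X_R$ and of an auxiliary random variable. The integer $R\ge0$, the auxiliary variable and the inputs are independent, and the first two have fixed distributions. We call $\hat f$ \emph{turnkey} if $\E_P\hat f=f(m)$ for all $P\in\cP$, and $\E_P\hat f^2$ is bounded as $(m,\sigma)$ ranges over any compact subset of $I\times[0,\infty)$.

\subsection{Motivation and contributions}

The result above leaves two questions. Which pairs $(f,R)$ admit a turnkey estimator? And how small can its variance be?

Section~\ref{sec:general} answers both for regular tails (Theorem~\ref{thm:main}). The answers are governed by one quantity,
\begin{equation}\label{eq:V}
V_R(m,\sigma):=\sum_{k\ge1}\Big(\frac{f^{(k)}(m)}{k!}\Big)^2\frac{\sigma^{2k}}{\E\binom Rk},
\end{equation}
which is a lower bound on the variance. For example, take $f(x)=\log x$ or $1/x$, and $\pr(R\ge r)=e^{-r/\log(r+2)}$. We obtain an explicit turnkey estimator which uses $N_n=\max(n,R)$ inputs and has variance
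\[
V_{N_n}(m,\sigma)+\OO\big(e^{-n/\log(n+2)}\big)
=\frac{f'(m)^2\sigma^2}{n}+\frac{f''(m)^2\sigma^4}{2n(n-1)}+\OO(n^{-3}).
\]
Thus condition \eqref{eq:ccs}, the pilot run and the logarithmic factor all disappear, and every term in the expansion of the variance is optimal.

Section~\ref{sec:law} drops the regularity assumption on $R$. It gives the exact optimal average variance on classes such as \eqref{eq:ccs}, and an exact existence criterion. It also shows that, on average, no other distribution of the sample size improves on $N_n$ at any polynomial order. Section~\ref{sec:log} determines the possible tails of the cost for $\log x$ and $1/x$. Section~\ref{sec:conclusion} lists what remains open. Proofs are deferred to the appendices.

\subsection{Related work}

Random truncation is due to McLeish (2011) and Rhee and Glynn (2015). It was applied to Taylor series by Blanchet, Chen and Glynn (2015), and to Chebyshev series of matrix functions by Han, Avron and Shin (2018). For $1/x$, Moka, Kroese and Juneja (2019) reach the first-order constant $f'(m)^2\sigma^2$ with parameters that depend on $m$ and $\sigma$. Their implementable version assumes a known bound on $m$ and loses a factor four. Multilevel estimators (Blanchet, Glynn and Pei, 2019) need no expansion point, but they rely on growth and moment conditions, and their cost has a polynomial tail.

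Estimating a polynomial approximation of $f$ without bias is a standard idea in functional estimation (Lepski, Nemirovski and Spokoiny, 1999; Cai and Low, 2011). Zhou, Li and Zhang (2021) and Chang and Kuchibhotla (2026) use Taylor corrections built from U-statistics. Their estimators are efficient to first order but not exactly unbiased. Our variance formula for polynomials is an instance of the decomposition of Hoeffding (1948), and \eqref{eq:V} is a bound of the type of Bhattacharyya (1946).

For Bernoulli inputs, Bhandari and Bose (1990) relate moments of the sample size to differentiability. Nacu and Peres (2005) and Holtz, Nazarov and Peres (2011) relate the cost of Bernoulli factories to smoothness. In particular, analytic functions have factories whose cost has an exponential tail. Theorem~\ref{thm:stop} shows that the analogous statement fails for heavy-tailed inputs.

\subsection{Notations and standing assumptions}

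We write $g^{[k]}=g^{(k)}/k!$, and $e_k$ for the $k$-th elementary symmetric polynomial, with $e_0=1$. The letter $J$ denotes a non-degenerate compact subinterval of $I$. The constant $C$ may change from line to line. Except in lower bounds, we assume that $\pr(R\ge r)>0$ for all $r$. We use the conventions $0/0=0$ and $c/0=\infty$ for $c>0$, and the inequalities $(r/k)^k\le\binom rk\le(er/k)^k$ for $1\le k\le r$.

\section{General properties of polynomial sum estimators}\label{sec:general}

\subsection{Minimum variance unbiased estimator of a polynomial}

For a polynomial $g$ of degree at most $r$, let
\[
U_r[g]:=\sum_{k=0}^r g^{[k]}(x_0)\frac{e_k(X_1-x_0,\ldots,X_r-x_0)}{\binom rk},
\qquad
\|g\|_{r,m,\sigma}^2:=\sum_{k=0}^r\frac{g^{[k]}(m)^2\sigma^{2k}}{\binom rk}.
\]
Chopin et al.\ propose this U-statistic as an alternative to cycling and leave its variance analysis open. Given the coefficients of $g$, the recursion they describe evaluates it in $\OO(r\deg g)$ operations. The seminorm $\|g\|_{r,m,\sigma}$ is non-decreasing in $\sigma$ and non-increasing in $r$.

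\begin{lemma}\label{lem:U}
\textup{(a)} The statistic $U_r[g]$ does not depend on $x_0$. Its mean is $g(m)$ and its second moment is $\|g\|^2_{r,m,\sigma}$.

\textup{(b)} If $\deg g\le d\le r$, $r\ge1$ and $\delta>0$, then
\[
\|g\|_{r,m,\sigma}^2\le\exp\Big(\frac{e^2\sigma^2d^2}{\delta^2r}\Big)\sup_{|x-m|\le\delta}g(x)^2 .
\]
\end{lemma}

Appendix~\ref{app:U} contains the proof. The lemma lets us replace the Taylor series by any series of polynomials converging to $f$, so that no expansion point has to be chosen.

\subsection{A lower bound on the variance}

\begin{proposition}\label{prop:lower}
Let $R$ have finite moments of all orders, and let $P\in\cP$ have $\sigma>0$. Suppose that an $R$-estimator $\hat f$ is unbiased, with bounded second moment, under all $Q\ll P$ whose mean and variance are close enough to those of $P$. Then $f$ is $C^\infty$ near $m$, and
\begin{equation}\label{eq:pyth}
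\var_P\hat f=V_R(m,\sigma)+\inf_Z\E_P(\hat f-Z)^2\ \ge\ V_R(m,\sigma),
\end{equation}
where $Z$ ranges over linear combinations of the $e_k(X_1-m,\ldots,X_R-m)$, $k\ge0$.
\end{proposition}

Appendix~\ref{app:lower} contains the proof. For a turnkey estimator, \eqref{eq:pyth} holds at every $P\in\cP$, the case $\sigma=0$ being trivial.

\begin{remark}
For geometric $R$ we have $\E\binom Rk=(\E R)^k$. For $f(x)=1/x$, the bound is then finite if and only if $p<m^2/(m^2+\sigma^2)$. This is condition \eqref{eq:ccs} at the best value of $x_0$. So that threshold applies to every estimator as in Proposition~\ref{prop:lower}, and not only to Taylor-based ones.
\end{remark}

\subsection{Turnkey estimator}

\begin{assumption}\label{ass:tail}
The function $\ell(r):=-\log\pr(R\ge r)$ is positive and finite for $r\ge1$. On $r\ge1$, $\ell(r)/r$ is non-increasing and, for some $\alpha\in(0,1]$, $\ell(r)/r^\alpha$ is non-decreasing.
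\end{assumption}

Call a sequence of polynomials $(f_r)_{r\ge0}$ \emph{admissible} if $f_0=0$ and, for every $J$ and every $M>0$,
\begin{equation}\label{eq:adm}
\deg f_r\le\min\{r,\sqrt{r\ell(r)}\},\qquad
\sup_J|f-f_r|=\OO(e^{-M\ell(r)}).
\end{equation}
Given a budget $n\ge0$, put $N_n=\max(n,R)$ and
\begin{equation}\label{eq:est}
\hat f_n:=U_{N_n}\Big[f_n+\sum_{r=n+1}^{N_n}\frac{f_r-f_{r-1}}{\pr(R\ge r)}\Big].
\end{equation}
This estimator uses exactly $n$ inputs with probability at least $1-e^{-\ell(n)}$, and its cost has moments of all orders.

\begin{thm}\label{thm:main}
Under Assumption~\ref{ass:tail}, the following are equivalent.
\begin{enumerate}
\item[(i)] There is a turnkey $R$-estimator of $f(m)$.
\item[(ii)] $f$ is $C^\infty$ and $V_R$ is locally bounded on $I\times[0,\infty)$.
\item[(iii)] $f$ is $C^\infty$ and, for every $J$ and $\varepsilon>0$, there is a $C$ such that $\sup_J|f^{[k]}|\le C\varepsilon^k\big\{\E\binom Rk\big\}^{1/2}$ for all $k$.
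\item[(iv)] There is an admissible sequence.
\end{enumerate}
For any admissible sequence and any $n$, the estimator $\hat f_n$ is turnkey. Moreover, locally uniformly in $(m,\sigma)$,
\begin{equation}\label{eq:excess}
0\le\var_P\hat f_n-V_{N_n}(m,\sigma)=\OO\big(\pr(R\ge n)\big),
\end{equation}
and, for every fixed $K$,
\begin{equation}\label{eq:expand}
\var_P\hat f_n=\sum_{k=1}^K\frac{f^{[k]}(m)^2\sigma^{2k}}{\binom nk}+\OO(n^{-K-1}).
\end{equation}
\end{thm}

Appendix~\ref{app:main} contains the proof. By Proposition~\ref{prop:lower}, no turnkey $N_n$-estimator improves on $\hat f_n$ by more than $\OO(\pr(R\ge n))$ at any $P$.

\begin{example}\label{ex:classes}
\textup{(a)} For geometric $R$, condition \textup{(iii)} says that $f$ is the restriction of an entire function.

\textup{(b)} If $\ell(r)=o(r)$, then every real-analytic $f$ satisfies \textup{(iii)}. Indeed $\E\binom Rk\ge\binom{Mk}ke^{-\ell(Mk)}\ge M^ke^{-o(k)}$ for every integer $M\ge1$.

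\textup{(c)} Let $\ell(r)=r^\alpha$ with $\alpha<1$. Then $\E\binom Rk$ equals $k!^{1/\alpha-1}$ up to factors $C^{\pm k}$; use $r=\lceil k^{1/\alpha}\rceil$ in $\E\binom Rk\ge\binom rke^{-\ell(r)}$ and in \eqref{eq:binmom} below. So \textup{(iii)} is the Gevrey condition $\sup_J|f^{(k)}|\le C\varepsilon^kk!^{(1+\alpha)/(2\alpha)}$, for all $J$ and $\varepsilon$.
\end{example}

\section{Choosing the distribution of $R$}\label{sec:law}

In this section $f$ is continuous and, until Section~\ref{sec:budget}, Assumption~\ref{ass:tail} is not imposed.

\subsection{Exact optimal variance}

For $J=[a,b]$, let $\cP_J$ consist of the distributions with $a<m<b$ and $\sigma^2\le(m-a)(b-m)$. They need not be supported on $J$. Apart from the point masses at $a$ and $b$, the condition $\beta\le\rho$ describes $\cP_J$ with $a,b=x_0\mp\rho|x_0|$. These are therefore the classes that appear in \eqref{eq:ccs}.

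Let $L_0,L_1,\ldots$ be the orthonormal Legendre polynomials of $L^2(J)$, and let $c_j(g)=\int_JgL_j$. For $t\ge1$ and $j\le r$, define
\begin{gather*}
\Lambda_t(r,j):=\sum_{k=0}^j\binom{j+k}k\binom jk\frac{t^k}{\binom rk},\qquad
w_t(j):=\E\Big[\frac{\ind{R\ge j}}{\Lambda_t(R,j)}\Big],\\
S_{J,t}(f):=\sum_{j\ge0}\frac{c_j(f)^2}{w_t(j)} .
\end{gather*}
The weight $w_t(j)\le\pr(R\ge j)$ is non-increasing in $j$ and in $t$. The Chu--Vandermonde identity gives
\begin{equation}\label{eq:CV}
\frac1{\Lambda_1(r,j)}=\prod_{i=1}^j\frac{r+1-i}{r+1+i}.
\end{equation}
These numbers are the eigenvalues of the Bernstein--Durrmeyer operator (Derriennic, 1981).

\begin{thm}\label{thm:exact}
Let $R$ have any distribution. If an $R$-estimator is unbiased on $\cP_J$ and satisfies $\E_P\hat f^2\le v(m)$ there, with $v$ measurable, then
\[
\int_Jv(m)\rmd m\ \ge\ S_{J,1}(f).
\]
If $\E R<\infty$ and $S_{J,1}(f)<\infty$, equality is achieved by $\hat f=U_R[g_R]$, where $g_r$ is the case $t=1$ of
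\begin{equation}\label{eq:gr}
g_r=\sum_{j=0}^r\frac{c_j(f)}{\Lambda_t(r,j)\,w_t(j)}\,L_j .
\end{equation}
\end{thm}

Appendix~\ref{app:exact} contains the proof.

\begin{remark}
We have $w_1(1)=\E[R/(R+2)]$. Hence the worst-case variance on $\cP_J$, integrated over $m$, is at least $c_1(f)^2\,\E[2/(R+2)]$. For geometric $R$ and strictly monotone $f$, this is of order $p\log(1/p)$. So the logarithmic factor of Chopin et al.\ cannot be removed uniformly on $\cP_J$ without changing the distribution of $R$.
\end{remark}

\subsection{Which functions can be estimated}

Say that an estimator has \emph{locally integrable variance} if, for each $s>0$, there is a locally integrable function $v_s$ on $I$ such that $\E_P\hat f^2\le v_s(m)$ whenever $P\in\cP$ and $\sigma\le s$.

\begin{thm}\label{thm:all}
Let $\E R<\infty$. There is an $R$-estimator that is unbiased under every $P\in\cP$ and has locally integrable variance if and only if $S_{J,t}(f)<\infty$ for all $J$ and all $t\ge1$.
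\end{thm}

\begin{corollary}\label{cor:sob}
If $\pr(R\ge r)\asymp r^{-q}$ for an integer $q\ge2$, such an estimator exists if and only if $f$ belongs to the Sobolev space $H^q_{\mathrm{loc}}(I)$.
\end{corollary}

Both statements are proved in Appendix~\ref{app:all}.

\subsection{Setting the budget}\label{sec:budget}

The optimality in Theorem~\ref{thm:main} is relative to the distribution of $N_n$. On average over $m$, it extends to all sample sizes of no larger mean.

\begin{proposition}\label{prop:budget}
Let $\hat f_n$ be as in Theorem~\ref{thm:main}, and let $v_n(m)$ be its largest variance over the distributions in $\cP_J$ with mean $m$. For every $K$ there is a $C$ such that the following holds for all large $n$. If $\E N'\le\E N_n$, and an $N'$-estimator is unbiased on $\cP_J$ with variance at most $v(m)$, where $v$ is measurable, then
\[
\int_Jv\ \ge\ \int_Jv_n-Cn^{-K}.
\]
\end{proposition}

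Appendix~\ref{app:budget} contains the proof.

\section{The logarithm and the reciprocal}\label{sec:log}

\subsection{Sample size independent of the inputs}

\begin{corollary}\label{cor:log}
Let $R$ have any distribution. If $\pr(R\ge r)^{1/r}\to1$, every real-analytic $f$ has a turnkey $R$-estimator. For $f(x)=\log x$ and $f(x)=1/x$ on $(0,\infty)$, this condition is also necessary.
\end{corollary}

Appendix~\ref{app:log} contains the proof. For these two functions the estimator \eqref{eq:est} is explicit. For $b>1$ and $x\in[1/b,b]$, put $\varrho=(b-1)/(b+1)$ and $y=(2x-b-b^{-1})/(b-b^{-1})$. Then $1+2\varrho y+\varrho^2=(1-\varrho^2)x$. The generating functions of the Chebyshev polynomials $T_j$ give
\[
\frac1x=1+2\sum_{j\ge1}(-\varrho)^jT_j(y),\qquad
\log x=-\log(1-\varrho^2)-2\sum_{j\ge1}\frac{(-\varrho)^j}jT_j(y).
\]
Truncating either series at degree $d$ leaves an error at most $(b+1)e^{-2(d+1)/(b+1)}$.

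Let $\ell(r)=o(r)$ satisfy Assumption~\ref{ass:tail}. Let $f_r$ be the truncation with
\[
b=b_r=\{r/\ell(r)\}^{1/4},\qquad d=\lfloor\sqrt{r\ell(r)}\rfloor,
\]
and set $f_r=0$ for the finitely many $r$ with $\ell(r)\ge r$. The error on $[1/b_r,b_r]$ is at most $(b_r+1)e^{-b_r\ell(r)}$ and $b_r\to\infty$, so $(f_r)$ is admissible.

\subsection{Adaptive sample size}

One may hope to recover a geometric tail by letting a pilot run, or the whole sample, decide when to stop. This is impossible for inputs without exponential moments, such as log-normal ones.

\begin{thm}\label{thm:stop}
Let $f$ be real-analytic on $I$ and not the restriction of an entire function. Let $N$ be a possibly randomised stopping time, almost surely finite under every distribution in $\cP$. Let $\hat f$ be computed from $X_1,\ldots,X_N$ and the randomisation, and be unbiased with finite variance under every distribution in $\cP$. If $P\in\cP$ satisfies $\E_Pe^{\lambda|X_1|}=\infty$ for all $\lambda>0$, then $\E_Pe^{cN}=\infty$ for all $c>0$.
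\end{thm}

Appendix~\ref{app:stop} contains the proof. When $I=(0,\infty)$, both negative results of this section remain true if the estimator is only required to work for non-negative inputs, since their proofs then use no other distributions.

\section{Conclusion}\label{sec:conclusion}

For regular tails, the series \eqref{eq:V} decides whether a turnkey estimator exists, and gives the optimal variance up to the probability of exceeding the budget. For $\log x$ and $1/x$, that probability can be $e^{-o(n)}$ for any prescribed $o(n)$, while a geometric tail is impossible.

The results have the following limits. For general $R$, Theorem~\ref{thm:all} characterises locally integrable variance, which may be infinite for a null set of values of $m$. We have no exact criterion for locally bounded variance in that generality. We do not know whether one stopping rule, valid on all of $\cP$, can have a geometric tail at every light-tailed $P$. Finally, the constants in Theorem~\ref{thm:main} depend on $(m,\sigma)$ and may be large, and we make no claim about numerical performance at small budgets.

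\appendix

\section{Proofs of Section~\ref{sec:general}}

\subsection{Proof of Lemma~\ref{lem:U}}\label{app:U}

(a) For any $x_0$, the functions $e_k(x_1-x_0,\ldots,x_r-x_0)$, $0\le k\le r$, form a basis of the symmetric functions that are affine in each variable. Restriction to the diagonal sends them to $\binom rk(x-x_0)^k$, so it is a bijection onto the polynomials of degree at most $r$. Since $U_r[g]$ is the preimage of $g$, it does not depend on $x_0$. Take $x_0=m$. The variables $e_k(X_1-m,\ldots,X_r-m)$ are orthogonal, with second moments $\binom rk\sigma^{2k}$. This gives both formulas.

(b) Suppose that $|g|\le1$ on $[m-\delta,m+\delta]$. Bernstein's growth inequality gives, for complex $z$,
\[
|g(m+\delta z)|\le\big(|z|+\sqrt{1+|z|^2}\big)^d\le e^{d|z|}.
\]
Cauchy's estimate on $|z|=k/d$ yields $|g^{[k]}(m)|\le\{ed/(\delta k)\}^k$ for $1\le k\le d$. With $x=e^2\sigma^2d^2/(\delta^2r)$, the $k$-th term of $\|g\|^2_{r,m,\sigma}$ is therefore at most $(x/k)^k\le x^k/k!$. \qed

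\subsection{Proof of Proposition~\ref{prop:lower}}\label{app:lower}

Let $h$ be bounded, with $\E_Ph(X_1)=0$ and $\mu:=\E_P[X_1h(X_1)]\ne0$. For small $t_0$ and $|t|\le t_0$, the distribution $P_t=(1+th)P$ has mean $m+t\mu$, and $\hat f$ is unbiased under it with $\E_{P_t}\hat f^2\le C$. We may assume $t_0\|h\|_\infty\le1/2$.

For $r$ in the support of $R$, let $\phi_r(t)=\E_{P_t}[\hat f\mid R=r]$. We have $P_{t+u}=(1+uh_t)P_t$ with $h_t=h/(1+th)$. Hence $\phi_r$ is a polynomial, and
\[
\phi_r^{[k]}(t)=\E_{P_t}\big[\hat f\,e_k(h_t(X_1),\ldots,h_t(X_r))\mid R=r\big].
\]
The function $h_t$ is centred under $P_t$ and bounded by $2\|h\|_\infty$. By Cauchy--Schwarz,
\[
\sum_{r>r_0}\pr(R=r)|\phi_r^{[k]}(t)|\le C(2\|h\|_\infty)^k\,\E\Big[\binom Rk\ind{R>r_0}\Big]^{1/2}.
\]
This tends to zero as $r_0\to\infty$, uniformly in $t$. So $f(m+t\mu)=\sum_r\pr(R=r)\phi_r(t)$ may be differentiated term by term any number of times. Thus $f$ is $C^\infty$ near $m$, and
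\[
f^{[k]}(m)\mu^k=\E_P\big[\hat f\,e_k(h(X_1),\ldots,h(X_R))\big].
\]

Let $h$ tend to $x\mapsto x-m$ in $L^2(P)$, so that $\mu\to\sigma^2$. For centred $h$ and $h'$, the inner product of the corresponding variables $e_k$ is $\E\binom Rk\langle h,h'\rangle^k$. Hence $e_k(h(X_1),\ldots,h(X_R))$ converges in $L^2$ to $E_k:=e_k(X_1-m,\ldots,X_R-m)$, and $\E_P[\hat fE_k]=f^{[k]}(m)\sigma^{2k}$.

The $E_k$ are orthogonal, with $\E E_k^2=\sigma^{2k}\E\binom Rk$. The projection of $\hat f$ on their closed span therefore has squared norm $f(m)^2+V_R(m,\sigma)$, which is \eqref{eq:pyth}. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\subsubsection{Moments of $R$}
Assumption~\ref{ass:tail} gives $\ell(1)r^\alpha\le\ell(r)\le\ell(1)r$, and $\ell(r)\le2\ell(r-1)$ for $r\ge2$. Put $k_r=\lfloor\min\{\ell(r),r\}\rfloor$. There is a constant $A$ such that $k_r\ge\ell(r)/A\ge1$ for all large $r$.

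Let $B=\sum_{u\ge1}(u+1)e^{1-u^\alpha}\ge2$. Suppose that $\ell(r)\ge\max(k,1)$. Split according to $ur\le R<(u+1)r$ and use $\ell(ur)\ge u^\alpha\ell(r)$. This gives
\begin{equation}\label{eq:mom}
\E[R^k\ind{R\ge r}]\le r^ke^{-\ell(r)}\sum_{u\ge1}\{(u+1)e^{1-u^\alpha}\}^{\max(k,1)}\le B^{k+1}r^ke^{-\ell(r)}.
\end{equation}
In particular,
\begin{equation}\label{eq:binmom}
\E\binom Rk\le(e/k)^kr^k(1+B^{k+1})\le(eB^3r/k)^k,\qquad1\le k\le\ell(r).
\end{equation}

\subsubsection{From \textup{(i)} to \textup{(iv)}}
Proposition~\ref{prop:lower} shows that (i) implies (ii). Taking $\sigma=1/\varepsilon$ in (ii) gives (iii).

Assume (iii). We use Jackson's theorem (Cheney, 1966, Chapter 4): if $d\ge k\ge1$, the error $\mathcal E_d(J)$ of best uniform approximation of $f$ on $J$ by polynomials of degree at most $d$ satisfies
\[
\mathcal E_d(J)\le\Big(\frac{\pi|J|}4\Big)^k\frac{\sup_J|f^{(k)}|}{(d+1)d\cdots(d-k+2)}
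=\Big(\frac{\pi|J|}4\Big)^k\frac{\sup_J|f^{[k]}|}{\binom{d+1}k}.
\]
For large $r$, take $k=k_r$ and $d=d_r:=\lfloor\sqrt{rk_r}\rfloor$. Then $k\le d\le\min\{r,\sqrt{r\ell(r)}\}$ and $\binom{d+1}k\ge(r/k)^{k/2}$. By (iii) and \eqref{eq:binmom},
\[
\mathcal E_{d_r}(J)\le C\big(\varepsilon\pi|J|\sqrt{eB^3}/4\big)^{k_r}.
\]
Since $\varepsilon$ is arbitrary, $\mathcal E_{d_r}(J)=\OO(e^{-M\ell(r)})$ for all $J$ and $M$.

Choose increasing intervals $J_i$ whose interiors cover $I$, and $r_1<r_2<\cdots$ such that $\mathcal E_{d_r}(J_i)\le e^{-i\ell(r)}$ for $r\ge r_i$. For $r_i\le r<r_{i+1}$, let $f_r$ be the best approximation of degree at most $d_r$ on $J_i$. Put $f_r=0$ for $r<r_1$. This sequence is admissible.

\subsubsection{The estimator is turnkey}
Assume (iv) and let $\Delta_r=f_r-f_{r-1}$. From now on, constants are uniform for $(m,\sigma)$ in a compact set. Apply Lemma~\ref{lem:U}(b) with a fixed small $\delta$ and $d^2\le r\ell(r)$. Together with \eqref{eq:adm} and $\ell(r-1)\ge\ell(r)/2$, it gives
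\begin{equation}\label{eq:incr}
\|\Delta_r\|_{r,m,\sigma}=\OO(e^{-M\ell(r)})\quad\text{for every }M.
\end{equation}
Hence $D(\sigma):=\sum_{r\ge1}e^{\ell(r)}\|\Delta_r\|_{r,m,\sigma}$ is locally bounded. By Lemma~\ref{lem:U}(a), the triangle inequality and monotonicity in $r$,
\begin{equation}\label{eq:cond}
\|f_n\|_{n,m,\sigma}\le D(\sigma),\qquad\E[\hat f_n^2\mid N_n]\le D(\sigma)^2 .
\end{equation}
Since $\sum_r|\Delta_r(m)|<\infty$, we also get $\E\hat f_n=f_n(m)+\sum_{r>n}\Delta_r(m)=f(m)$. So $\hat f_n$ is turnkey. The case $n=0$ gives (i).

\subsubsection{Proof of \eqref{eq:excess}}
Let $n$ be large and $N=N_n$. We apply \eqref{eq:pyth}, with $N$ in place of $R$, to
\[
Z=\sum_{k=0}^{k_n}f_n^{[k]}(m)\frac{e_k(X_1-m,\ldots,X_N-m)}{\binom nk}.
\]
On $\{N=n\}$ we have $\hat f_n=U_n[f_n]$, so
\[
\E[(\hat f_n-Z)^2\ind{N=n}]\le\sum_{k_n<k\le n}\frac{f_n^{[k]}(m)^2\sigma^{2k}}{\binom nk}
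\le e^{-Ak_n}D(e^{A/2}\sigma)^2\le Ce^{-\ell(n)}.
\]
On $\{N>n\}$ we bound the two terms separately. By \eqref{eq:cond}, $\E[\hat f_n^2\ind{N>n}]\le Ce^{-\ell(n)}$. Next, $\binom Rk\le\binom nk(eR/n)^k$ for $k\le n<R$, so \eqref{eq:mom} gives
\[
\E[Z^2\ind{N>n}]=\sum_{k=0}^{k_n}\frac{f_n^{[k]}(m)^2\sigma^{2k}}{\binom nk^2}\E\Big[\binom Rk\ind{R>n}\Big]
\le Be^{-\ell(n)}D\big(\sqrt{eB}\,\sigma\big)^2 .
\]
Thus $\E(\hat f_n-Z)^2\le Ce^{-\ell(n)}$.

\subsubsection{Proof of \eqref{eq:expand}}
By \eqref{eq:excess}, it suffices to expand $V_N$. For $k\le K$, \eqref{eq:mom} shows that $\E\binom Nk-\binom nk$ decays faster than any power of $n$. For the remaining terms, consider the seminorm
\[
|g|^2=\sum_{k>K}\frac{g^{[k]}(m)^2\sigma^{2k}}{\E\binom Nk}.
\]
We have $\E\binom Nk\ge(n/r)^k\binom rk$ if $r\le n$, and $\E\binom Nk\ge e^{-\ell(r)}\binom rk$ if $r>n$. In both cases,
\[
|\Delta_r|\le(r/n)^{(K+1)/2}e^{\ell(r)/2}\|\Delta_r\|_{r,m,\sigma}.
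\]
Moreover $|\Delta_r^{[k]}(m)|\le r^{k/2}\|\Delta_r\|_{r,m,1}$, so by \eqref{eq:incr} the series $f=\sum_r\Delta_r$ may be differentiated term by term. Hence $|f|\le\sum_r|\Delta_r|=\OO(n^{-(K+1)/2})$. \qed

\section{Proofs of Section~\ref{sec:law}}

The orthogonality relations of the associated Legendre functions state that, for a polynomial $g$ and $J=[a,b]$,
\begin{equation}\label{eq:leg}
\int_Jg^{[k]}(m)^2\{(m-a)(b-m)\}^k\rmd m=\sum_jc_j(g)^2\binom{j+k}k\binom jk .
\end{equation}
By density of the polynomials, this extends to $g\in H^k(J)$.

Put $s_{J,t}(m)^2=t(m-a)(b-m)$. Consider a sequence of polynomials $\mathbf g=(g_r)$, indexed by the support of $R$, with $\deg g_r\le r$. By \eqref{eq:leg},
\begin{equation}\label{eq:norm}
[\mathbf g]_{J,t}^2:=\E\int_J\|g_R\|^2_{R,m,s_{J,t}(m)}\rmd m=\sum_j\E\big[c_j(g_R)^2\Lambda_t(R,j)\ind{R\ge j}\big].
\end{equation}
Say that $\mathbf g$ \emph{represents $f$ on $J$} if $\E c_j(g_R)=c_j(f)$ for all $j$. Cauchy--Schwarz, applied for each $j$, then gives
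\begin{equation}\label{eq:CS}
[\mathbf g]_{J,t}^2\ge S_{J,t}(f).
\end{equation}
The sequence \eqref{eq:gr} represents $f$ and achieves equality in \eqref{eq:CS}.

\subsection{Proof of Theorem~\ref{thm:exact}}\label{app:exact}

\begin{lemma}\label{lem:coin}
Let $a'\le a<b\le b'$ satisfy $(m-a')(b'-m)\ge s_{J,t}(m)^2$ on $J$. Let $P_m$ be the distribution on $\{a',b'\}$ with mean $m$. If an $R$-estimator is unbiased under $P_m$ for all $m\in(a,b)$, then $\int_J\E_{P_m}\hat f^2\rmd m\ge S_{J,t}(f)$.
\end{lemma}

\begin{proof}
Assume that the integral is finite. Given $R=r$, average $\hat f$ over the auxiliary variable and over permutations of the inputs. The result is a symmetric function on $\{a',b'\}^r$. It extends to a symmetric function that is affine in each variable, so it equals $U_r[g_r]$ for a polynomial $g_r$ of degree at most $r$.

The variance of $P_m$ is $(m-a')(b'-m)$. By Jensen's inequality and Lemma~\ref{lem:U}(a), the integral is at least $[\mathbf g]_{J,t}^2$. Unbiasedness gives $\E g_R(m)=f(m)$. Since $\E\int_Jg_R^2<\infty$, Fubini's theorem shows that $\mathbf g$ represents $f$. Now apply \eqref{eq:CS}.
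\end{proof}

\begin{lemma}\label{lem:unb}
Let $\E R<\infty$, and let $\mathbf g$ represent $f$ on $J$ with $[\mathbf g]_{J,t}<\infty$. Then $U_R[g_R]$ is integrable and unbiased whenever $a<m<b$ and $\sigma\le s_{J,t}(m)$.
\end{lemma}

\begin{proof}
Rescale so that $J=[-1,1]$. The function $H_r(m)=\|g_r\|^2_{r,m,s_{J,t}(m)}$ is a polynomial of degree at most $2r$, non-negative on $J$. So $H_r(\cos\theta)\sin^2\theta$ is a non-negative trigonometric polynomial of degree at most $2r+2$. Each of its $4r+5$ Fourier coefficients is bounded by its mean, which is at most $\int_JH_r$. Hence $(1-m^2)H_r(m)\le(4r+5)\int_JH_r$, and
\[
\E\big[|U_R[g_R]|\ind{R\ge r_0}\big]\le(1-m^2)^{-1/2}\,\E[(4R+5)\ind{R\ge r_0}]^{1/2}\,[\mathbf g]_{J,t}.
\]
So the estimator is integrable, and its mean $\sum_r\pr(R=r)g_r(m)$ converges locally uniformly on $(a,b)$. This series also converges in $L^2(J)$, to a function with the same Legendre coefficients as $f$. By continuity, it equals $f$ everywhere on $(a,b)$.
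\end{proof}

The lower bound in Theorem~\ref{thm:exact} is Lemma~\ref{lem:coin} with $t=1$, $a'=a$ and $b'=b$. For equality, apply Lemma~\ref{lem:unb} to \eqref{eq:gr} and take $v(m)=\E\|g_R\|^2_{R,m,s_{J,1}(m)}$. \qed

\subsection{Proofs of Theorem~\ref{thm:all} and Corollary~\ref{cor:sob}}\label{app:all}

\subsubsection{Necessity}
Apply Lemma~\ref{lem:coin} with $a'$ and $b'$ far enough from $J$. The variances of the $P_m$ are bounded, so the integral there is finite.

\subsubsection{Sufficiency}
We combine the optimal estimators for different $(J,t)$ by an argument of Mittag-Leffler type. Choose increasing intervals $J_i$ whose interiors cover $I$. Write $[\cdot]_i=[\cdot]_{J_i,i}$ and $\|h\|_{(i)}^2=S_{J_i,i}(h)$. The norms $[\cdot]_i$ are non-decreasing in $i$, and $\|h\|_{L^2(J_i)}\le\|h\|_{(i)}$.

Let $\Pi_{i,d}$ be the projection in $L^2(J_i)$ onto polynomials of degree at most $d$. By hypothesis, $\tau_i(d):=\|f-\Pi_{i,d}f\|_{(i)}\to0$ as $d\to\infty$. Monotonicity of the weights gives
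\[
\|f-\Pi_{i,d}f\|_{L^2(J_i)}\le w_i(d)^{1/2}\tau_i(d).
\]
The polynomial $u=\Pi_{i+1,d}f-\Pi_{i,d}f$ has degree at most $d$, and $w_{i+1}\le w_i$. Therefore
\[
\|u\|_{(i)}\le w_i(d)^{-1/2}\|u\|_{L^2(J_i)}\le\tau_i(d)+\tau_{i+1}(d).
\]
So $\Pi_{i+1,d}f\to f$ in both $\|\cdot\|_{(i)}$ and $\|\cdot\|_{(i+1)}$. We can thus choose polynomials $h_i$ such that $\|f-h_i\|_{(i)}\le2^{-i}$ and $\|f-h_{i+1}\|_{(i)}\le2^{-i}$ for all $i\ge1$.

For $i\ge1$, let $\mathbf g^{(i)}$ be the sequence \eqref{eq:gr} for the target $h_{i+1}-h_i$, with $(J,t)=(J_i,i)$. Let $\mathbf g^{(0)}$ be the sequence for $h_1$, with $(J,t)=(J_1,1)$. Then $\E g_R^{(i)}$ equals its target as a polynomial, and $[\mathbf g^{(i)}]_i\le2^{1-i}$ for $i\ge1$. For fixed $i$, the polynomials $g^{(i)}_r$ have bounded degrees and bounded coefficients. Hence $[\mathbf g^{(i)}]_l<\infty$ for every $l$.

It follows that $\sum_i[\mathbf g^{(i)}]_l<\infty$ for every $l$. Each coordinate lies in a finite-dimensional space, so $\mathbf g=\sum_i\mathbf g^{(i)}$ converges coordinatewise and in every $[\cdot]_l$. Since $h_i\to f$ in $L^2(J_l)$, the sequence $\mathbf g$ represents $f$ on every $J_l$.

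Given $J$ and $s$, we have $s_{J_l,l}\ge s$ on $J$ for large $l$. So $U_R[g_R]$ is unbiased on $\cP$ by Lemma~\ref{lem:unb}, and $v_s(m)=\E\|g_R\|^2_{R,m,s}$ is locally integrable. \qed

\subsubsection{Polynomial tails}
We have $\binom{j+k}k\binom jk\le(2j^2)^k/k!^2$ and $1/\binom rk\le k!(e/r)^k$. Hence $\Lambda_t(r,j)\le\exp(2etj^2/r)$, and $w_t(j)\ge e^{-2et}\pr(R\ge j^2)$.

Conversely, for $j>q$, the terms $k=0$ and $k=q+1$ give
\[
w_t(j)\le C\,\E\big[\min(1,R/j^2)^{q+1}\big]\le Cj^{-2q}.
\]
So the criterion reads $\sum_jj^{2q}c_j(f)^2<\infty$ for every $J$. By \eqref{eq:leg}, this holds if $f\in H^q_{\mathrm{loc}}(I)$. If it holds, \eqref{eq:leg} shows that the $q$-th derivatives of the Legendre partial sums converge in $L^2$ on compact subsets of the interior of $J$. Hence $f\in H^q_{\mathrm{loc}}(I)$. \qed

\subsection{Proof of Proposition~\ref{prop:budget}}\label{app:budget}

Let $1\le j\le n^{1/4}$. For real $x\ge0$ and $y=x+1$, put $\lambda(x)=\prod_{i=1}^j(y-i)/(y+i)$ if $y\ge j$, and $\lambda(x)=0$ otherwise. This function is non-decreasing. By \eqref{eq:CV}, the weight associated with $N'$ is $w_1(j)=\E\lambda(N')$.

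We first show that, for large $n$, $\lambda$ lies below its tangent at $n$. For $y>j$, let
\[
u=(\log\lambda)'=\sum_{i=1}^j\frac{2i}{y^2-i^2}.
\]
Then $u'\le-2u/y$, so $\lambda''\le\lambda u(u-2/y)$. If $y\ge j(j+1)$, then $u\le4j(j+1)/(3y^2)<2/y$, so $\lambda$ is concave on that range. If $y\le j(j+1)$, then $\lambda\le\exp\{-\sum_i2i/(j(j+1))\}=e^{-1}$. Finally, $\lambda(n)\to1$ and $n\lambda'(n)\to0$, uniformly in $j\le n^{1/4}$. So the tangent exceeds $1/2$ on $[0,\infty)$, which proves the claim.

Let $\eta_n=\E N_n-n$, which decays faster than any power of $n$. The claim gives $w_1(j)\le\lambda(n)+\eta_n$. Hence $1/w_1(j)\ge\Lambda_1(n,j)-4\eta_n$. By Theorem~\ref{thm:exact}, Parseval's identity and $w_1\le1$,
\[
\int_Jv\ \ge\ \sum_{k=1}^K\frac1{\binom nk}\sum_{j\le n^{1/4}}c_j(f)^2\binom{j+k}k\binom jk-4\eta_n\int_Jf^2 .
\]
Since $f$ is $C^\infty$, \eqref{eq:leg} shows that $c_j(f)$ decays faster than any power of $j$. We may therefore extend the inner sums to all $j$, at a cost $\OO(n^{-K})$. By \eqref{eq:leg} again,
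\[
\int_Jv\ \ge\ \sum_{k=1}^K\frac1{\binom nk}\int_Jf^{[k]}(m)^2s_{J,1}(m)^{2k}\rmd m-\OO(n^{-K}).
\]
By \eqref{eq:expand}, the sum on the right equals $\int_Jv_n+\OO(n^{-K-1})$. \qed

\section{Proofs of Section~\ref{sec:log}}

\subsection{Proof of Corollary~\ref{cor:log}}\label{app:log}

Suppose that $\ell_0(r):=-\log\pr(R\ge r)=o(r)$. Put
\[
\ell(r)=\sqrt r+\sup_{u\ge1}\ell_0(u)\min\big\{r/u,\sqrt{r/u}\big\},
\]
where $u$ ranges over the integers. Then $\ell\ge\ell_0$, $\ell(r)=o(r)$, and $\ell$ satisfies Assumption~\ref{ass:tail} with $\alpha=1/2$. By Example~\ref{ex:classes}(b) and Theorem~\ref{thm:main}, a real-analytic $f$ has an admissible sequence for $\ell$. Use it in \eqref{eq:est}, with the given $R$ and $n=0$. The weights $1/\pr(R\ge r)$ are at most $e^{\ell(r)}$, so \eqref{eq:cond} and the proof of unbiasedness are unchanged.

Conversely, suppose that $\log x$ or $1/x$ has a turnkey $R$-estimator. By Theorem~\ref{thm:exact}, $c_j(f)^2\le Cw_1(j)\le C\,\pr(R\ge j)$ on every $J=[a,b]$. Rodrigues' formula and $j$ integrations by parts give
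\[
c_j(f)=\sqrt{\frac{2j+1}{b-a}}\int_a^bf^{[j]}(x)\Big\{\frac{(x-a)(b-x)}{b-a}\Big\}^j\rmd x .
\]
Here $f^{[j]}$ has constant sign, and its modulus is $x^{-j}/j$ or $x^{-j-1}$. Therefore
\[
|c_j(f)|^{1/j}\to\max_{x\in J}\frac{(x-a)(b-x)}{(b-a)x}=\frac{\sqrt b-\sqrt a}{\sqrt b+\sqrt a}.
\]
Letting $a\to0$ gives $\liminf_j\pr(R\ge j)^{1/j}\ge1$. \qed

\subsection{Proof of Theorem~\ref{thm:stop}}\label{app:stop}

Suppose that $\E_Pe^{cN}<\infty$ for some $c>0$. By reflection, we may assume that the right tail of $P$ has no exponential moment. Then $\kappa:=-\log P(X_1>M)$ satisfies $\kappa/M\to0$ along a sequence $M\to\infty$. Fix $\delta>0$ with $m+\delta\in I$, and fix any $\rho>\delta$. Below, $M$ is a large element of that sequence, and $C$ depends only on $P$, $\delta$ and $\rho$.

Put $u=1/(\E_P[X_1\mid X_1>M]-m)$, so that $0<u\le2/M$. For complex $z$, define
\[
\phi_z(x)=1+zu\big(e^\kappa\ind{x>M}-1\big),\qquad
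F_r(z)=\E_P\Big[\hat f\,\ind{N=r}\prod_{i=1}^r\phi_z(X_i)\Big].
\]
Each $F_r$ is a polynomial. For $z\in[0,\delta]$, the measure $\phi_zP$ belongs to $\cP$ and has mean $m+z$. So $\sum_rF_r(z)=f(m+z)$ on $[0,\delta]$.

Let $\psi=\sup_{|z|\le\rho}|\phi_z|^2/\phi_\delta$. On $\{x\le M\}$ we have $\psi\le1+C/M$. On $\{x>M\}$ we have $\psi\le(\rho/\delta)^2(1+\delta ue^\kappa)$. Also $\kappa\ge1$, and $e^{-\kappa}\le C/M^2$ by Markov's inequality. Hence
\[
\E_P\psi(X_1)^{1+1/\kappa}\le1+C/M+Ce^{-\kappa}\big(1+ue^{\kappa+1}\big)\le e^{C/M}.
\]
By Cauchy--Schwarz and then H\"older's inequality, for $|z|\le\rho$,
\[
|F_r(z)|^2\le\E_{\phi_\delta P}[\hat f^2]\;\E_P\Big[\ind{N=r}\prod_{i=1}^r\psi(X_i)\Big]
\le\E_{\phi_\delta P}[\hat f^2]\;e^{Cr/M}\,\pr_P(N=r)^{1/(\kappa+1)}.
\]
Choose $M$ so that $C/M<c/(\kappa+1)$. The right-hand side then decays geometrically in $r$, so $\sum_rF_r$ is holomorphic on $|z|<\rho$. It agrees with $f(m+\cdot)$ on $[0,\delta]$. Thus the Taylor series of $f$ at $m$ has radius of convergence at least $\rho$.

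Since $\rho$ is arbitrary, $f$ agrees near $m$ with an entire function, and hence on all of $I$ by analyticity. This contradicts the assumption on $f$. \qed

\end{document}
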